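# The sub-packetization of near-optimal Reed–Solomon repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large must the sub-packetization $\ell$ of a Reed–Solomon code with $r$ parities be, if every node can be repaired with at most $1+\varepsilon$ times the cut-set bandwidth? For long codes and small $\varepsilon$, we show that the answer is
$$\ell=r^{\Theta((\log r)/\varepsilon)}.$$
The upper bound holds at every length, and earlier high-rate bounds were exponential in $r/\varepsilon$. The lower bound covers all evaluation sets and all linear repair schemes. It shows that the tradeoff $r^{\Theta(1/\varepsilon)}$ conjectured by Guruswami and Jiang is unattainable for long codes, even without load balancing. We also construct load-balanced codes with polynomial sub-packetization for fixed $r$ and $\varepsilon$, and asymptotically MSR Reed–Solomon codes of every dimension over every sufficiently large prime field.

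## 1. Introduction

Let $F/K$ be an extension of finite fields of degree $\ell$, called the *sub-packetization*. An $[n,k]$ Reed–Solomon (RS) code stores $f(\alpha_j)$ at node $j$, where $f\in F[X]_{<k}$ and the $\alpha_j\in F$ are distinct. Put $r=n-k$.

In a linear repair scheme, a lost symbol is recovered from $K$-linear functionals of the symbols at $d$ helper nodes. The cut-set bound [1] says that at least $d\ell/(d-k+1)$ functionals are needed. Call a code **$\varepsilon$-optimal** if every node can be linearly repaired from the other $n-1$ nodes with total download at most $(1+\varepsilon)(n-1)\ell/r$.

### Previous results

- **Exact optimality.** Tamo, Ye and Barg [3] attained the cut-set bound with $\ell=\exp(O(n\log n))$ and proved a superexponential lower bound. For $d=n-1$ and $k\ge3$, the exact minimum was recently determined by Li [4] and by Fang, Qiu, Xia and Fu [5]. These lower bounds use equality in the cut-set bound.
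- **High rate.** Ye and Barg [6] approached the bound with $\ell=r^n$. Chowdhury and Vardy [7] reduced the base of this exponential when $r$ is a perfect power. Li, Wang and Jafarkhani [8] grouped the nodes, which gives $\ell=r^{O(r/\varepsilon)}$ over a large base field. Even in combination, these methods give $\ell$ exponential in $r/\varepsilon$.
- **Constant rate.** For $r=\Theta(n)$, Guruswami and Jiang [9] obtained $\ell=r^{O(1/\varepsilon)}$. They conjectured that every $\varepsilon$-MSR RS code has $\ell\ge r^{\Omega(1/\varepsilon)}$, and that this is tight up to the constant in the exponent. Here *$\varepsilon$-MSR* means that each helper sends at most $(1+\varepsilon)\ell/r$ symbols.
- **Array codes.** Guruswami and Rawat [10] constructed $\varepsilon$-optimal MDS array codes with $\ell=r^{\lceil1/\varepsilon\rceil}$.
- **Prime fields.** Con and Tamo [12] gave nonlinear schemes that asymptotically meet the cut-set bound from every helper set when $k=2$. For general $k$, their schemes work only for restricted helper sets.

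### New results

**Theorem 1.** Let $r\ge2$, $0<\varepsilon\le1$ and $w=\lceil\log_2r\rceil$.

(a) For every $n>r$ there is an $\varepsilon$-optimal $[n,n-r]$ RS code with
$$\ell=r\,\lceil12r/\varepsilon\rceil\,2^{w\lceil4w/\varepsilon\rceil}=r^{O((\log r)/\varepsilon)}.$$

(b) If $\varepsilon\le10^{-6}$ and $n\ge n_0(r,\varepsilon)$, then every $\varepsilon$-optimal $[n,n-r]$ RS code, over any finite base field, satisfies
$$\ln\ell\ge10^{-9}(\ln r)^2/\varepsilon.$$

**Theorem 2.** Let $k<d<n$, $s=d-k+1$ and $0<\varepsilon\le1$. There is an $[n,k]$ RS code with $\ell=n^{O((\log s)^2/\varepsilon^2)}$ in which every node can be linearly repaired from any $d$ helpers, each sending at most $(1+\varepsilon)\ell/s$ symbols.

In Theorems 1(a) and 2, $K$ can be any finite field of characteristic 2 with at least $\max(n,\ell)$ elements.

**Theorem 3.** Let $k<d<n$. For every prime $p>p_0(n)$ there is an $[n,k]$ RS code over $\mathbb F_p$ in which every node can be repaired from any $d$ helpers, each sending $\frac{\log_2p}{d-k+1}+O_n(1)$ bits.

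Under the per-helper constraint, $\ell$ must grow with $n$ [11]. So for long codes, a tradeoff in $r$ and $\varepsilon$ alone is a question about total bandwidth. Theorem 1 settles that question. The Guruswami–Jiang lower bound holds, but it misses a factor $\log r$ in the exponent. In particular, long RS codes need superpolynomially more sub-packetization than array codes.

The threshold $n_0$ is very large, and the constants are not optimized. We do not settle the conjectured lower bound when $r$ is proportional to $n$.

### The idea

Hou, Han, Lee, Hu and Li [13] construct binary array codes by multiplying column $j$ by powers of $x^{\eta^{j-1}}$ in a quotient of $\mathbb F_2[x]$. This shifts the $j$th base-$\eta$ digit of an exponent. The positions with a fixed $i$th digit are moved across the whole column by the shifts of node $i$. They are almost invariant under the shifts of the other nodes, the loss coming from carries. The same exponents occur in [6].

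Thus a one-variable quotient ring can imitate a ring with many independent digits. We use binary digits, give each node $\log_2r$ of them, and arrange that two nodes rarely share one. We realize the digits by additive polynomials, so the only loss from carries is overflow at the top degree. Section 6 transfers the digit construction to $\mathbb Z/p\mathbb Z$. The lower bound, in Sections 4 and 5, shows that the resulting size is necessary.

## 2. Repair spaces

A product of $K$-subspaces means the $K$-span of the products of their elements. For $W\subseteq F[X]$, write $W(x)=\{f(x):f\in W\}$.

Fix a failed node $i$ and a set $\mathcal D$ of $d$ helpers, and let $s=d-k+1$. There are nonzero $v_j\in F$ such that every codeword $c$ satisfies
$$\sum_{j\in\mathcal D\cup\{i\}}v_jf(\alpha_j)c_j=0\qquad(f\in F[X]_{<s}).\tag{1}$$

We use the characterization of Guruswami and Wootters [2]. A $K$-subspace $W\subseteq F[X]_{<s}$ with $W(\alpha_i)=F$ gives a linear scheme in which helper $j$ sends $\dim_KW(\alpha_j)$ symbols, by taking traces in (1). Conversely, every linear scheme yields such a space $W$, of dimension $\ell$, with no larger total download.

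## 3. The construction

Let $K$ have characteristic 2. For an additive subgroup $H\le K$, put
$$L_H(z)=\prod_{h\in H}(z+h).$$
This polynomial is additive and has kernel $H$. The ring $K[z]^H$ of polynomials invariant under translation by $H$ is $K[L_H]$. Hence $\dim K[z]^H_{<N}=N/\#H$ whenever $\#H$ divides $N$.

Fix $s\ge2$, and put $w=\lceil\log_2s\rceil$ and $Q=2^w$. The following lemma is a polynomial analogue of the splitting lemmas in [3, 14].

**Lemma 4.** Let $H,T\le K$ satisfy $\#T=Q$ and $H\cap T=0$. Let $A=L_H+\lambda$ with $\lambda\in K$. Suppose that any $s$ of $\theta_0,\dots,\theta_{Q-1}\in K^s$ are linearly independent. Then the vectors $\theta_eA^{e+t}$, for $0\le e<Q$ and $0\le t<s$, are linearly independent over $K[z]^T$.

*Proof.* The group $L_H(T)$ has order $Q$. Let $\Lambda(Y)=L_{L_H(T)}(Y)$.

Consider the vectors $\theta_eY^{e+t}\Lambda^u$ with $u\ge0$. At most $s$ of them have any given degree, and these have distinct indices $e$ because $s\le Q$. Their leading coefficients are therefore independent. It follows that the $Qs$ vectors $\theta_eY^{e+t}$ are independent over $K[\Lambda]$.

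The module $K[Y]^s$ is free of rank $Qs$ over $K[\Lambda]$, with a basis of monomial vectors of degree less than $Q$. In this basis our vectors have a nonsingular coefficient matrix $\mathsf M(\Lambda)$.

Suppose that $\sum u_{et}\theta_eA^{e+t}=0$ with $u_{et}\in K[z]^T$. Translating $z$ by elements of $T$ shows that $\sum u_{et}\theta_eY^{e+t}$ vanishes at the $Q$ distinct points $Y=A(z+g)$, $g\in T$. It is therefore divisible by $\Lambda(Y)-\Lambda(A)$. Thus $\mathsf M(\Lambda(A))$ annihilates $(u_{et})$. This matrix is nonsingular because $\Lambda(A)$ is nonconstant, so all $u_{et}$ vanish. ∎

**Proposition 5.** Let $\#K\ge n$, and let $G\le K$ have order $E$. For each $i\in[n]$, let $H_i,T_{i1},\dots,T_{iB}$ be subgroups of $G$ with $\#T_{ib}=Q$ and $T_{ib}\cap H_i=0$. Put
$$d_{ij}=\frac1B\sum_{b=1}^B[T_{ib}:T_{ib}\cap H_j].$$
For $0<\delta\le1$, let $N=\lceil3s/\delta\rceil E$ and $\ell=sBN$. Then there are distinct $\alpha_1,\dots,\alpha_n\in F$ and $K$-subspaces $W_i\subseteq F[X]_{<s}$ such that
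$$W_i(\alpha_i)=F,\qquad \dim W_i(\alpha_j)\le(1+\delta)d_{ij}\,\ell/s.$$

*Proof.* Let $K'/K$ have degree $sB$, and write $F=K'[z]/(h)$ with $h$ irreducible of degree $N$. Choose distinct $\lambda_j\in K$, and put
$$A_j=L_{H_j}+\lambda_j,\qquad \alpha_j=A_j\bmod h.$$
We have $\deg A_j\le E/Q<N$, and the constant terms differ. So the $\alpha_j$ are distinct.

Split $K'$ as a direct sum of $B$ subspaces of dimension $s$. In the $b$th summand choose $\theta_{b0},\dots,\theta_{b,Q-1}$, any $s$ of them independent. Vandermonde vectors suffice, since $\#K\ge Q$. Define
$$\widetilde S_i=\sum_{b=1}^B\sum_{e<Q}\theta_{be}A_i^e\,K[z]^{T_{ib}}_{<N},$$
and let $S_i$ be its image in $F$.

By Lemma 4, the space $\sum_{t<s}A_i^t\widetilde S_i$ has dimension $BQs\cdot N/Q=\ell$. Its elements have degree less than $N+2E$. On polynomials of such degree, reduction modulo $h$ has a kernel of $K$-dimension $2EsB$. Hence $\sum_{t<s}\alpha_i^tS_i$ has a complement $C_i$ in $F$ of dimension at most $2EsB$. The space
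$$W_i=S_i\,K[X]_{<s}+C_i$$
then satisfies $W_i(\alpha_i)=F$.

For every $j$ and every $t<s$,
$$A_j^t\,K[z]^{T_{ib}}_{<N}\subseteq K[z]^{T_{ib}\cap H_j}_{<N+E}.$$
Since $d_{ij}\ge1$, this gives
$$\dim W_i(\alpha_j)\le Bd_{ij}(N+E)+2EsB\le Bd_{ij}(N+3sE)\le(1+\delta)d_{ij}\ell/s.\qquad∎$$

We obtain the subgroups from words $c_1,\dots,c_n\in[v]^m$, where $m\ge w$. Let $G$ have an $\mathbb F_2$-basis $(g_{a,c})$ indexed by $[m]\times[v]$. For each $w$-subset $b\subseteq[m]$, set
$$H_i=\langle g_{a,c}:c\ne c_i(a)\rangle,\qquad T_{ib}=\langle g_{a,c_i(a)}:a\in b\rangle.$$
Then $E=2^{mv}$ and $B=\binom mw$. If $J_{ij}$ is the set of positions where $c_i$ and $c_j$ agree, then
$$d_{ij}=\mathbb E_b\,2^{\#(b\cap J_{ij})}.$$
Take $\delta=\varepsilon/4$, so that $(1+\delta)e^\delta\le1+\varepsilon$.

*Proof of Theorem 1(a).* Take $s=r$, $m=w$ and $v=\lceil w/\delta\rceil$. Choose the words, with repetitions allowed, to minimize $\sum_{i<j}d_{ij}$. Replacing $c_i$ by a uniformly random word cannot decrease this sum. Hence, for every $i$,
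$$\sum_{j\ne i}d_{ij}\le(n-1)(1+1/v)^w\le(n-1)e^\delta.$$
Now apply Proposition 5. ∎

*Proof of Theorem 2.* As in [11], we balance the load using a code of large distance. Take $m=\lceil(w/\delta)\log_2n\rceil$ and $v=\lceil6w/\delta\rceil$. A random word agrees with a fixed word in at least $a=\lceil\delta m/w\rceil$ positions with probability at most
$$\binom ma v^{-a}\le(e/6)^a\le1/n.$$
We can therefore choose $n$ words greedily with $\#J_{ij}\le\delta m/w$ for $i\ne j$. Then
$$d_{ij}=\sum_{J\subseteq J_{ij}}\Pr[J\subseteq b]\le(1+w/m)^{\#J_{ij}}\le e^\delta.$$
Proposition 5 applies with $\log\ell=O(mv)$. By Section 2, the spaces $W_i$ work for every helper set. ∎

## 4. A growth theorem

In this section and the next, $|B|$ denotes $\dim_KB$. In this section, $F/K$ is any field extension of degree $\ell$.

A *system* is a nonzero $K$-subspace $B$ of a finite-dimensional $F$-space. Its *rank* and *slope* are
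$$\operatorname{rk}B=\dim_FFB,\qquad \mu(B)=|B|/\operatorname{rk}B\in[1,\ell].$$
The product $BC$ is the $K$-span of the tensors $b\otimes c$ in $FB\otimes_FFC$. Ranks multiply. Also $|BC|\ge|B|\operatorname{rk}C$, because $C$ contains an $F$-basis of $FC$.

A *quotient* of $B$ is a nonzero image of $B$ under an $F$-linear map. Let $\mu^-(B)$ be the least slope of a quotient.

The *pieces* of a chain of $K$-subspaces $0=Y_0\subseteq\dots\subseteq Y_p=B$ are the nonzero images $B_a$ of $Y_a$ in $FY_a/FY_{a-1}$. Their ranks sum to $\operatorname{rk}B$. Define
$$h(B)=\max_{\text{chains}}\ \sum_a\frac{\operatorname{rk}B_a}{\operatorname{rk}B}\ln\mu^-(B_a)\in[0,\ln\ell].$$
For any chain, any system $V$, and any nonzero subspace $S\subseteq F$,
$$h(BV)\ge\sum_a\frac{\operatorname{rk}B_a}{\operatorname{rk}B}\,h(B_aV),\qquad |SB|\ge\sum_a|SB_a|.\tag{2}$$
For the first inequality, the chain $(Y_aV)$ has pieces $B_aV$, and chains in these pieces lift to a refinement of it. For the second, the surjection $SY_a\to SB_a$ kills $SY_{a-1}$.

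Say that a system $X$ is *$\kappa$-tight for $C$* if
$$|XC|-|X'C|\le\kappa(|X|-|X'|)\quad\text{for all subspaces }X'\subseteq X.$$
The next lemma adapts Petridis's proof of the Plünnecke inequality [15]. See [16] for versions in fields.

**Lemma 6.** If $X$ is $\kappa$-tight for $C$, and $Z$ is a sum of $F$-linear images of $X$, then $|ZC|\le\kappa|Z|$.

*Proof.* Induct on the number of images. Write $Z=Z'+\phi X$ and $X'=X\cap\phi^{-1}Z'$. Then $|Z|-|Z'|=|X|-|X'|$. The map $\phi\otimes1$ induces a surjection $XC/X'C\to ZC/Z'C$. Hence $|ZC|-|Z'C|\le\kappa(|Z|-|Z'|)$. ∎

**Lemma 7.** Let $0\ne S\subseteq F$ satisfy $|S|\le0.8\ell$ and $\mu(SV)\ge0.9\ell$. Put $\sigma=\sqrt{0.8\ell|S|}$. Then every system $B$ satisfies
$$h(BV)\ge h(B)+\ln\sigma-\ln\mu(SB).$$

*Proof.* We use chains of Harder–Narasimhan type.

**Step 1: if $X$ is $\kappa$-tight for $S$ and $Y$ is a quotient of $X$, then $h(YV)\ge\ln(\sigma/\kappa)$.**

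Put $Z=YV$. Every quotient $Z'$ of $Z$ is a sum of images of $X$. By Lemma 6,
$$\kappa\mu(Z')\ge\mu(SZ')\ge|S|.\tag{3}$$
Let $\lambda=0.8\ell/\kappa$. Choose a subspace $Z_1\subseteq Z$, possibly zero, that maximizes $|Z_1|-\lambda\operatorname{rk}Z_1$. Let $Z_2$ be the image of $Z$ modulo $FZ_1$.

Comparing $Z_1$ with $Z_1\cap\ker\phi$ shows that every quotient $\phi Z_1$ has slope at least $\lambda$. Comparing $Z_1$ with $Z$ gives $|Z_2|\le\lambda\operatorname{rk}Z_2$. By (3), $|SZ_2|\le0.8\ell\operatorname{rk}Z_2$.

On the other hand, $|SZ|\ge|SV|\operatorname{rk}Y\ge0.9\ell\operatorname{rk}Z$. The codimension of $SZ_2$ in $FZ_2$ is at most that of $SZ$ in $FZ$. Thus
$$0.2\ell\operatorname{rk}Z_2\le0.1\ell\operatorname{rk}Z,$$
so $Z_1$ carries at least half the rank. Using the chain $0\subseteq Z_1\subseteq Z$ and (3), we get
$$h(Z)\ge\tfrac12\ln(0.8\ell/\kappa)+\tfrac12\ln(|S|/\kappa)=\ln(\sigma/\kappa).$$

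**Step 2: $h(BV)\ge\ln\big(\sigma\mu^-(B)/\mu(SB)\big)$.**

Construct a chain $0=X_0\subsetneq\dots\subsetneq X_p=B$ from the top. Given $X_a$, choose a proper subspace $X_{a-1}$ that maximizes
$$\kappa_a=\frac{|SX_a|-|SX_{a-1}|}{m_a},\qquad m_a=|X_a|-|X_{a-1}|.$$
Then $X_a$ is $\kappa_a$-tight for $S$. Moreover $0<\kappa_1\le\dots\le\kappa_p$: if $\kappa_{a-1}>\kappa_a$, then $X_{a-2}$ would have been a better choice than $X_{a-1}$.

Let $\rho_a=\operatorname{rk}X_a-\operatorname{rk}X_{a-1}$. Considering the image of $B$ modulo $FX_a$ gives
$$\mu^-(B)\sum_{c>a}\rho_c\le\sum_{c>a}m_c\qquad(0\le a<p).$$
Since the $\kappa_a$ are nondecreasing, summation by parts yields
$$\mu^-(B)\sum_a\rho_a\kappa_a\le\sum_am_a\kappa_a=|SB|.$$
By (2) and Step 1, $h(BV)\ge\sum_a(\rho_a/\operatorname{rk}B)\ln(\sigma/\kappa_a)$. Jensen's inequality completes Step 2.

**Step 3.** Apply Step 2 to each piece of a chain attaining $h(B)$. The two inequalities in (2), together with Jensen's inequality, give the lemma. ∎

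**Proposition 8.** Let $r\ge2$ and $\gamma>0$. Let $(S_i,V_i)_{i\in I}$ be a nonempty finite family of nonzero subspaces $S_i\subseteq F$ and systems $V_i$. Suppose that, for every $i$:

1. $|S_i|\le1.1\ell/r$;
2. $\operatorname{avg}_{j\in I}\mu(S_iV_j)\le(1+\gamma)|S_i|$;
3. $\mu(S'V_i)\ge0.9\ell$ for every subspace $S'\subseteq S_i$ with $|S'|\ge0.999|S_i|$.

Then $\ln\ell\ge(\ln r)^2/(64000\gamma)$.

*Proof.* Replacing each $V_j$ by a direct sum of copies of itself preserves the hypotheses. So we may assume that all the $V_j$ have equal rank. Let $U=\bigoplus_jV_j$. Then $\mu(S_iU)\le(1+\gamma)|S_i|$.

Choose $S_i'\subseteq S_i$ to maximize
$$(1+1000\gamma)|S_i'|-|S_i'U|/\operatorname{rk}U.$$
The maximum is at least $999\gamma|S_i|$ and at most $1000\gamma|S_i'|$. Hence $|S_i'|\ge0.999|S_i|$, and hypothesis 3 applies to $S_i'$.

By maximality, $S_i'$ is $\kappa$-tight for $U$ with $\kappa=(1+1000\gamma)\operatorname{rk}U$. Let $U^t$ be the $t$-fold product, with $U^0=K$. Since $S_i'U^t$ is a sum of images of $S_i'$, Lemma 6 gives inductively
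$$\mu(S_i'U^t)\le(1+1000\gamma)^t|S_i'|.$$
We also have $0.8\ell/|S_i'|\ge8r/11\ge\sqrt r$. As $U^{t+1}=\bigoplus_iU^tV_i$, inequality (2) and Lemma 7 give
$$h(U^{t+1})\ge\operatorname{avg}_ih(U^tV_i)\ge h(U^t)+\tfrac14\ln r-1000\gamma t.$$
Each integer $t$ with $0\le t\le(\ln r)/(8000\gamma)$ therefore contributes an increase of at least $\frac18\ln r$. Since $0\le h\le\ln\ell$, the result follows. ∎

**Remark.** Suppose that the repair spaces have the product form $W_i=S_iK[X]_{<r}$, and that $\varepsilon\le1/20$. Proposition 8 then applies directly for every $n\ge r/\varepsilon$, with $V_j=\langle1,\alpha_j,\dots,\alpha_j^{r-1}\rangle$ and $\gamma=2\varepsilon$. The large threshold $n_0$ is needed only to handle arbitrary schemes.

## 5. The lower bound for arbitrary schemes

We show that most evaluation points lie in algebraic families along which the repair ranks stay small. Curves in these families supply the systems $V_j$.

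### 5.1 Multipliers from a curve

Let $K$ be perfect. Let $\Gamma/K$ be a smooth, projective, geometrically irreducible curve with infinitely many $K$-points. Let $\xi\in F(\Gamma)=F\otimes_KK(\Gamma)$ be nonconstant.

For a $K$-subspace $W\subseteq F[X]_{<r}$, its *generic rank* $b(W)$ is the dimension of the $K(\Gamma)$-span of $W(\xi)$. It equals $|W(\xi(P))|$ for all but finitely many $P\in\Gamma(K)$.

If all members of $W$ vanish at $t<r$ given points, they are determined by their values at any $r-t$ further points. In that case,
$$b(W)\ge|W|/(r-t).\tag{4}$$

**Lemma 9.** Let $R\ge1$ be an integer, let $\Omega\subset F$ be finite, and let $\mathcal W$ be a finite family of $K$-subspaces of $F[X]_{<r}$. There are $D\ge1$ and a $K$-subspace $U\subseteq F(X)^D$ of dimension $RD$, with no poles in $\Omega$, such that:

(a) $U(x)$ spans $F^D$ over $F$ for each $x\in\Omega$;

(b) every $W\in\mathcal W$ satisfies
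$$|W|+(R-1)b(W)\le|WU|/D\le(R+r-1)b(W);$$

(c) no nonzero element of $F[X]_{<r}U$ vanishes at $R+r-1$ points of $\Omega$.

*Proof.* Let $g$ be the genus, and let $\mathcal L(A)$ denote a Riemann–Roch space over $F$. Let $\Pi$ be the polar divisor of $\xi$, and put $D=\deg\Pi=[F(\Gamma):F(\xi)]$. We use the following consequence of Riemann–Roch.

> If $\mathcal L(A)=0$ and $\deg A<g-1$, then $\mathcal L(A+P)=0$ for all but finitely many $K$-points $P$.

Indeed, it suffices to avoid the base points of the nonempty linear system of $\omega-A$, where $\omega$ is a canonical divisor.

Starting from minus one point and adding points, we obtain a divisor $A_0$ supported on $K$-points, with $\deg A_0=g-1$ and $\mathcal L(A_0)=0$. Then $\dim_F\mathcal L(A_0+A)=\deg A$ for every effective $A$.

Put $V=\mathcal L(A_0+\Pi)$, which has dimension $D$. We claim that an $F$-basis of $V$ is independent over $F(\xi)$. Otherwise $\sum_{t\le e}\xi^tv_t=0$ for some $v_t\in V$ with $v_e\ne0$. Examining $v_e=-\sum_{t<e}\xi^{t-e}v_t$ at the poles of $\xi$ shows that $v_e\in\mathcal L(A_0)=0$, a contradiction. We may therefore identify $F(\Gamma)$ with $F(X)^D$, so that $V=F^D$ and $X$ acts as $\xi$.

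Choose distinct $K$-points $P_1,\dots,P_{RD}$ outside the supports of $A_0$ and $\Pi$. Write $z_p=\xi(P_p)$ and $A_p=A_0+P_1+\dots+P_p$. By avoiding finitely many points at each step, we ensure that
$$z_p\notin\Omega,\qquad |W(z_p)|=b(W)\ \ (W\in\mathcal W),\qquad \mathcal L(A_D-\Pi)=\mathcal L(A_{RD}-R\Pi)=0.$$

Let $u_p\in K(\Gamma)$ span $\mathcal L(A_0+P_p)$. It has a simple pole at $P_p$ and is regular at the other chosen points. The $u_p$ are therefore independent over $F$. Let $U$ be their $K$-span. We have $v_p:=(\xi-z_p)u_p\in V$, so $u_p=v_p/(X-z_p)$ has no pole in $\Omega$.

*Part (a).* Suppose that $\sum_{p\le D}c_pv_p=0$ with $c_p\in F$. Then both $u=\sum_{p\le D}c_pu_p$ and $\xi u=\sum_{p\le D}c_pz_pu_p$ lie in $\mathcal L(A_D)$. Hence $u\in\mathcal L(A_D-\Pi)=0$, and all $c_p$ vanish. So $v_1,\dots,v_D$ form a basis of $V$, which proves (a).

*Part (b), lower bound.* The sum $\sum_{p\le D}Wu_p$ is direct and has dimension $D|W|$. Each later summand $Wu_p$ adds at least $b(W)$ dimensions. This is because the map $f\mapsto(f/u_p)(P_p)$ kills the earlier summands and sends $Wu_p$ onto $W(z_p)$.

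*Part (b), upper bound.* We have
$$F[X]_{<r}U\subseteq\mathcal L(A_{RD}+(r-1)\Pi),\tag{5}$$
and the right side has $F$-dimension $(R+r-1)D$. At a fixed $K$-point, its nonzero elements therefore have at most that many distinct orders of vanishing.

Expand at this point using a uniformizer in $K(\Gamma)$. Elements with $K$-independent leading coefficients are independent over $K(\Gamma)$. Hence the leading coefficients of elements of $WU\subseteq K(\Gamma)W(\xi)$ span a $K$-space of dimension at most $b(W)$. Filtering $WU$ by order of vanishing gives the bound.

*Part (c).* Suppose that $f\in F[X]_{<r}U$ vanishes, as a vector of rational functions, at distinct $x_1,\dots,x_{R+r-1}\in\Omega$. Put $f'=f/\prod_a(\xi-x_a)$.

At a place over $x_a$, the function $f'$ is a combination of elements of $V$ with regular coefficients, so it satisfies the pole bound given by $A_0$. At the poles of $\xi$, division improves the bound in (5) by $(R+r-1)\Pi$. Elsewhere the bound is unchanged. Thus $f'\in\mathcal L(A_{RD}-R\Pi)=0$. ∎

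### 5.2 Proof of Theorem 1(b)

We may assume that $\ell\le\exp((\ln r)^2/\varepsilon)$, since otherwise there is nothing to prove. So $n$ may be taken large in terms of $r$, $\varepsilon$ and $\ell$. No threshold below depends on $K$.

Put $\beta=\ell/r$, and let $\Omega$ be the evaluation set. By Section 2, each node $i$ has a space $W_i\subseteq F[X]_{<r}$ with
$$|W_i|=\ell,\qquad W_i(\alpha_i)=F,\qquad \sum_{x\in\Omega}|W_i(x)|\le(1+\varepsilon)n\beta+\ell.\tag{6}$$

**Step 1: find curves.** Identify $F$ with the $K$-points of affine $\ell$-space. The condition $|W(x)|\le b$ is a matrix rank condition. It defines a closed subset of this space by equations over $K$ of degree at most $r\ell$.

Let $Z$ be any closed set defined by such equations. We claim that all but $O_{r,\ell}(1)$ of its $K$-points lie on positive-dimensional, geometrically irreducible $K$-subvarieties of $Z$.

By Bézout's inequality, the geometric components of $Z$ have total degree at most $(r\ell)^\ell$. Replace each component that is not fixed by Frobenius with the components of its intersection with its Frobenius image. This retains every $K$-point, lowers the dimension of each replaced component, and at most squares the total degree. After $\ell$ rounds, all remaining varieties are defined over $K$. Boundedly many of them are points, which proves the claim.

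Sample $M=\lceil r/\varepsilon\rceil$ nodes independently and uniformly, and label the samples $1,\dots,M$. Let $Z_j$ be the closed set defined by
$$\operatorname{rank}W_i(x)\le|W_i(\alpha_j)|\qquad(i\in[M]\setminus\{j\}).$$
It contains $\alpha_j$. Given the other samples, there are at most $(\ell+1)^M$ possibilities for $Z_j$. By the claim, with probability $1-O(1/n)$ every $\alpha_j$ lies on a positive-dimensional, geometrically irreducible $K$-variety $Y_j\subseteq Z_j$.

By (6), for large $n$ we can fix such a sample with
$$\operatorname{avg}_{i\ne j}|W_i(\alpha_j)|\le(1+2\varepsilon)\beta.$$
Since $\alpha_j\in Y_j$, the space $W_j$ has evaluation rank $\ell$ on a dense open subset of $Y_j$.

Choose a prime $p\nmid\ell$, and replace $K$ by the union of its extensions of $p$-power degree. Extend scalars in $F$ and in the $W_i$. Then $F$ remains a field of degree $\ell$, and all dimensions are preserved. By the Lang–Weil theorem [17], every geometrically irreducible variety over the new $K$ has a dense set of $K$-points.

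Choose a smooth $K$-point of $Y_j$ at which $W_j$ has rank $\ell$. Cut $Y_j$ by transverse hyperplanes through this point until its local dimension is one. The component through the point is a curve with a smooth rational point, so it is geometrically irreducible.

Let $\Gamma_j$ be its smooth projective model. The coordinate functions give a nonconstant element $\xi_j\in F(\Gamma_j)$. Let $b_{ij}$ be the generic rank of $W_i$ on $\Gamma_j$. Then $b_{ij}\le|W_i(\alpha_j)|$ for $i\ne j$. Since $\ell/M\le\varepsilon\beta$,
$$b_{ii}=\ell,\qquad \operatorname{avg}_{i,j\in[M]}b_{ij}\le(1+3\varepsilon)\beta.\tag{7}$$

**Step 2: choose multipliers.** Put $R=19r$. Let $\mathcal W$ consist of the spaces $\{f\in W_i:f|_T=0\}$ for $i\in[M]$ and $T\subseteq\Omega$. Apply Lemma 9 to each $\Gamma_j$, obtaining $U_j\subseteq F(X)^{D_j}$.

By interpolation, fewer than $r$ points of $\Omega$ have $|W_i(x)|<\beta$. By Lemma 9(b) and (7), $|W_iU_i|\ge R\ell D_i$. Since $R/(R+r-1)\ge0.95$, Lemma 9(c) shows that fewer than $20r$ points have $|W_i(x)U_i(x)|<0.95\ell D_i$.

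Delete these exceptional points for all $i\in[M]$, and call the remaining set $\Omega'$. At most $21rM$ points are deleted. For every $i\in[M]$ and $x\in\Omega'$,
$$|W_i(x)|\ge\beta,\qquad \mu(W_i(x)U_i(x))\ge0.95\ell.\tag{8}$$
For large $n$, (6) also gives
$$\operatorname{avg}_{x\in\Omega'}|W_i(x)|\le(1+2\varepsilon)\beta.\tag{9}$$

**Step 3: specialize at a point.** Choose a uniformly random sequence of distinct points $x_1,\dots,x_r\in\Omega'$. Define
$$W_i^a=\{f\in W_i:f(x_1)=\dots=f(x_a)=0\},\qquad S_{ia}=W_i^{a-1}(x_a).$$
Then $|S_{ia}|=|W_i^{a-1}|-|W_i^a|$, and $\sum_{a\le r}|S_{ia}|=\ell$.

Let $t=\lfloor r/2\rfloor\ge r/3$. Evaluation at $x_a$ maps $W_i^{a-1}U_j$ onto $S_{ia}U_j(x_a)$ and kills $W_i^aU_j$. Therefore
$$\sum_{a\le t}|S_{ia}U_j(x_a)|\le|W_iU_j|-|W_i^tU_j|.$$
Apply both bounds of Lemma 9(b), use (4) for $W_i^t$, and subtract $\sum_{a\le t}|S_{ia}|=\ell-|W_i^t|$. This gives
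$$\sum_{a\le t}\left(\frac{|S_{ia}U_j(x_a)|}{D_j}-|S_{ia}|\right)\le(R+r-1)b_{ij}-\ell-\frac{R-1}{r-t}|W_i^t|.\tag{10}$$
By (9),
$$\mathbb E|W_i^t|\ge\ell-t(1+2\varepsilon)\beta\ge(1-2\varepsilon)(r-t)\beta.$$
Together with (7), this bounds the expectation of the right side of (10), averaged over $i$ and $j$, by
$$\big(3(R+r-1)+2(R-1)\big)\varepsilon\beta\le100r\varepsilon\beta.$$

Now choose $a\in[t]$ uniformly. Put $x=x_a$, $S_i=S_{ia}$ and $V_j=U_j(x)$. By Lemma 9(a), $\operatorname{rk}V_j=D_j$. Define
$$\Delta_i=\big(|W_i(x)|-\beta\big)+\big(|W_i(x)|-|S_i|\big)+\operatorname{avg}_{j\in[M]}\left(\frac{|S_iV_j|}{D_j}-|S_i|\right).$$
Every difference here is nonnegative. After averaging over $i$, the three terms have the following expectations.

- The first is at most $2\varepsilon\beta$, by (9).
- The second is at most $2\varepsilon\ell/t\le6\varepsilon\beta$, by (9) and $\sum_{a\le r}|S_{ia}|=\ell$.
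- The third is at most $100r\varepsilon\beta/t\le300\varepsilon\beta$, by (10).

Fix an outcome with $\operatorname{avg}_i\Delta_i\le308\varepsilon\beta$. Put $\eta=1000\varepsilon\le10^{-3}$. By Markov's inequality, the set $I=\{i:\Delta_i\le\eta\beta\}$ has at least $M/2$ elements.

**Step 4: apply the growth theorem.** For $i\in I$,
$$(1-\eta)\beta\le|S_i|\le|W_i(x)|\le(1+\eta)\beta.$$
This gives hypothesis 1 of Proposition 8.

Restricting an average of nonnegative terms from $[M]$ to $I$ at most doubles it. Hence
$$\operatorname{avg}_{j\in I}\mu(S_iV_j)\le|S_i|+2\eta\beta\le(1+3\eta)|S_i|.$$
This is hypothesis 2, with $\gamma=3000\varepsilon$.

Finally, let $S'\subseteq S_i$ have $|S'|\ge0.999|S_i|$. Its codimension in $W_i(x)$ is at most $0.0021\beta$. Since $|V_i|\le RD_i$, (8) gives
$$\mu(S'V_i)\ge0.95\ell-19r\cdot0.0021\beta\ge0.9\ell.$$
This is hypothesis 3. Proposition 8 now yields
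$$\ln\ell\ge\frac{(\ln r)^2}{64000\cdot3000\,\varepsilon}\ge10^{-9}\frac{(\ln r)^2}{\varepsilon}.\qquad∎$$

## 6. Prime fields: proof of Theorem 3

Let $s=d-k+1$ and $M=s^n$. Split the first $ns$ primes into $n$ groups of size $s$, and let $p$ exceed the product of all these primes.

The group $\mathbb F_p^\times/(\mathbb F_p^\times)^s$ has order at most $s$. Pigeonholing prefix products shows that the $j$th group has a nonempty subproduct $a_j$ that is an $s$th power modulo $p$. Choose evaluation points with $\alpha_j^s=a_j$ in $\mathbb F_p$. They are distinct because the $a_j$ are distinct modulo $p$.

Let $y_j=a_j^{1/s}>0$, $O=\mathbb Z[y_1,\dots,y_n]$ and $a=\prod_ja_j$. The $a_j$ are pairwise coprime, squarefree and greater than one. Besicovitch's theorem [18] therefore says that the $M$ monomials $\prod_jy_j^{e_j}$, with $0\le e_j<s$, are independent over $\mathbb Q$. They form a $\mathbb Z$-basis $\mathcal B$ of $O$.

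Multiplication by $y_j$ cyclically shifts the digit $e_j$, with a factor $a_j$ on wraparound. More generally, multiplication by a member of $\mathcal B$ permutes $\mathcal B$ up to integer factors in $[1,a]$.

Let $u\mapsto\bar u$ be the homomorphism $O\to\mathbb F_p$ sending $y_j$ to $\alpha_j$. For $c\in\mathbb F_p$, let $\|c\|$ be the distance from $c/p$ to the nearest integer. Put $\rho=p^{1/M}$.

**Claim.** If $\|\bar uc\|<1/(Ma\rho)$ for all $u\in\mathcal B$, then $c=0$.

Since $(\lfloor\rho\rfloor+1)^M>p$, there is a nonzero $\pi\in O$ with $\bar\pi=0$ whose coordinates have absolute value at most $\rho$. Define an additive map $\phi:O\to\mathbb R$ on the basis by
$$\phi(u)\equiv\bar uc/p\pmod1,\qquad |\phi(u)|=\|\bar uc\|.$$
The congruence then holds on all of $O$. For $u\in\mathcal B$, the number $\phi(\pi u)$ is an integer of absolute value less than one, so it is zero. Since $O$ is a domain, $\pi O$ has finite index in $O$. Hence $\phi=0$, and $\|c\|=|\phi(1)|=0$. This proves the claim.

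To repair node $i$, use the multipliers $v_j$ from (1). Divide $[0,1)$ into $L=\lceil dMa^2\rho\rceil$ equal half-open intervals. For each of the $M/s$ monomials $u\in\mathcal B$ with $e_i=0$, helper $j$ names the interval containing $\bar uv_jc_j/p$ modulo one. This costs
$$\frac Ms\lceil\log_2L\rceil=\frac{\log_2p}{s}+O_n(1)$$
bits.

Suppose that two codewords produce the same messages, and let $c$ be their difference. Then $\|\bar uv_jc_j\|<1/L$ for every helper $j$ and every $u$ with $e_i=0$. For $j\ne i$, multiplication by $y_j^t$ preserves the condition $e_i=0$. Thus (1) gives
$$\|\bar u\,\alpha_i^tv_ic_i\|<\frac{da}{L}\le\frac1{Ma\rho}\qquad(0\le t<s).$$
The monomials $uy_i^t$ exhaust $\mathcal B$, so the claim gives $c_i=0$. The messages therefore determine the lost symbol. ∎

## References

1. A. Dimakis, P. B. Godfrey, Y. Wu, M. Wainwright, K. Ramchandran. Network coding for distributed storage systems. *IEEE Trans. Inf. Theory*, 2010.
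2. V. Guruswami, M. Wootters. Repairing Reed–Solomon codes. *IEEE Trans. Inf. Theory*, 2017.
3. I. Tamo, M. Ye, A. Barg. The repair problem for Reed–Solomon codes. arXiv:1805.01883.
4. Y. Li. Minimum extension degrees for Reed–Solomon codes: exact values and a quadratic transition. arXiv:2610.34377.
5. W. Fang, J. Qiu, S.-T. Xia, F.-W. Fu. The minimum subpacketization of Reed–Solomon codes with linear repair achieving the cut-set bound. arXiv:2610.37522.
6. M. Ye, A. Barg. Explicit constructions of MDS array codes and RS codes with optimal repair bandwidth. *ISIT*, 2016.
7. A. Chowdhury, A. Vardy. Improved schemes for asymptotically optimal repair of MDS codes. arXiv:1710.01867.
8. W. Li, Z. Wang, H. Jafarkhani. On the sub-packetization size and the repair bandwidth of Reed–Solomon codes. arXiv:1806.00496.
9. V. Guruswami, H. Jiang. Near-optimal repair of Reed–Solomon codes with low sub-packetization. arXiv:1907.03931.
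10. V. Guruswami, A. S. Rawat. New MDS codes with small sub-packetization and near-optimal repair bandwidth. arXiv:1608.00191.
11. A. S. Rawat, I. Tamo, V. Guruswami, K. Efremenko. MDS code constructions with small sub-packetization and near-optimal repair bandwidth. arXiv:1709.08216.
12. R. Con, I. Tamo. Nonlinear repair of Reed–Solomon codes. arXiv:2104.01652.
13. H. Hou, Y. S. Han, P. P. C. Lee, Y. Hu, H. Li. A new design of binary MDS array codes with asymptotically weak-optimal repair. arXiv:1802.07891.
14. J. Qiu, W. Fang, S.-T. Xia, F.-W. Fu. Reed–Solomon codes with optimal repair bandwidth: a basis-transformation approach. arXiv:2601.10685.
15. G. Petridis. New proofs of Plünnecke-type estimates for product sets in groups. *Combinatorica*, 2012.
16. C. Lecouvey. Plünnecke and Kneser type theorems for dimension estimates. *Combinatorica*, 2014.
17. S. Lang, A. Weil. Number of points of varieties in finite fields. *Amer. J. Math.*, 1954.
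18. A. S. Besicovitch. On the linear independence of fractional powers of integers. *J. London Math. Soc.*, 1940.
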